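\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[inner=2cm,outer=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\s}{\mathfrak S}
\newcommand{\K}{\mathfrak K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Stab}{\mathrm{Stab}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{A sharp combination theorem for hierarchically hyperbolic spaces and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

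\begin{document}

\begin{abstract}
We characterize the trees of hierarchically hyperbolic spaces with full, quasiconvex edge maps whose total space has a hierarchically hyperbolic structure extending those of the vertex spaces. For graphs of groups, we remove three hypotheses from the combination theorem of Berlai and Robbio: the intersection property, clean containers, and isometric comparison maps. For spaces, we show that the intersection property cannot simply be dropped. We also answer their question on the existence of structures with the intersection property and clean containers: every hierarchically hyperbolic group has one, but some hierarchically hyperbolic spaces do not.
\end{abstract}
\maketitle

\section{Introduction}

Mapping class groups and compact special groups are rarely hyperbolic, but their coarse geometry can be read from projections to families of hyperbolic spaces. Behrstock, Hagen, and Sisto axiomatized this in the notions of \emph{hierarchically hyperbolic space} (HHS) and \emph{hierarchically hyperbolic group} (HHG) \cite{BHS1,BHS2}. As for hyperbolic groups \cite{BF}, a basic way to enlarge the class is to glue known examples along a tree.

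The first combination theorem of this kind is \cite[Theorem 8.6]{BHS2}; see also \cite{Sp}. The edge maps identify domains of adjacent vertex spaces, each resulting class of domains is \emph{supported} on a subtree, and \cite{BHS2} requires these supports to be uniformly bounded. Berlai and Robbio \cite[Theorem A]{BR} allow unbounded supports, under three hypotheses:
\begin{enumerate}
\item the edge-hieromorphisms are uniformly full, coarsely lipschitz and hierarchically quasiconvex;
\item the comparison maps between representatives of a class are uniform quasi-isometries;
\item the vertex and edge spaces have the intersection property and clean containers.
\end{enumerate}
For groups they further require the comparison maps to be isometries \cite[Corollary B]{BR}. Berlyne and Russell removed (3) in the special case of graph products, by a different method \cite{BeRu}.

We call a tree of HHSs \emph{admissible} if it satisfies (1), and we determine exactly what else is needed. Two conditions appear, both concerning only domains of large diameter (Definition \ref{d:main}). \emph{Bounded holonomy} is the coarse form of (2), together with the requirement that comparison maps respect the relative projections. \emph{Finite height} says that the supports through a vertex leave any geodesic issuing from it at boundedly many places.

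\begin{thmx}\label{A}
Let $\T$ be an admissible tree of hierarchically hyperbolic spaces. The total space $\X(\T)$ has a hierarchically hyperbolic structure extending $\T$ if and only if $\T$ has bounded holonomy and finite height.
\end{thmx}

The intersection property implies finite height, and under (3) our structure again has the intersection property and clean containers (Proposition \ref{p:BR}).

Compatibility with relative projections is not among the stated hypotheses of \cite{BR}. It is asserted there as a consequence of (2), in \cite[Lemma 2.19]{BR}, and is used in the proof. However, errors can accumulate along a support: Gersten's free-by-cyclic group satisfies (1)--(3) and is not an HHS (Example \ref{e:gersten}). So this compatibility has to be read as part of (2), and with that reading Theorem \ref{A} contains the theorem of Berlai and Robbio.

For groups, finite height is automatic.

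\begin{thmx}\label{B}
Let $G$ be the fundamental group of a finite graph of hierarchically hyperbolic groups whose Bass--Serre tree of spaces is admissible and has bounded holonomy. Then $G$ is a hierarchically hyperbolic group. Its structure can be chosen to have the intersection property and clean containers, and to make the vertex groups hierarchically quasiconvex.
\end{thmx}

The quasi-isometries witnessing bounded holonomy need be neither isometric nor equivariant. For spaces, the analogous statement is false, even if one allows structures unrelated to the given ones.

\begin{thmx}\label{C}
There is an admissible tree of hierarchically hyperbolic spaces, with bounded holonomy, isometric comparison maps and clean containers, whose total space is not a hierarchically hyperbolic space.
\end{thmx}

Berlai and Robbio asked whether every HHS has a structure satisfying (3) \cite[Question D]{BR}. These two properties have since become common hypotheses; see \cite{HMS} and its references.

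\begin{thmx}\label{D}
\begin{enumerate}
\item[(a)] Every hierarchically hyperbolic group has a hierarchically hyperbolic group structure with the intersection property and clean containers.
\item[(b)] There is a locally finite $\mathrm{CAT}(0)$ square complex that is a hierarchically hyperbolic space, but has no hierarchically hyperbolic structure with both properties.
\end{enumerate}
\end{thmx}

The use of coned-off subtrees as domains comes from \cite{BR}. The idea of bounding chains of orthogonal complements by cocompactness comes from Hagen and Susse \cite{HS}, and we implement it with an argument of Petyt and Spriano \cite{PS}. The proof of Theorem \ref{D}(a) also adapts the factored spaces of \cite{BHS3} and the maximization procedure of \cite{ABD}. We do not remove fullness, and we do not treat flaring combinations as in \cite{BF}, where the vertex spaces are distorted.

\subsection*{Organisation of the paper}
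Section \ref{s:prelim} contains the definitions, and Section \ref{s:structure} some tools for building hierarchically hyperbolic structures. Theorem \ref{A} is proved in Section \ref{s:comb}, Theorems \ref{D}(a) and \ref{B} in Section \ref{s:groups}, and Theorems \ref{C} and \ref{D}(b) in Section \ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

\subsection*{Notation}
A constant is \emph{uniform} if it does not depend on the vertices, domains or points under discussion. We write $p\approx q$ for uniformly bounded distance, and $\asymp$ for equality up to uniform multiplicative and additive errors. ``Large'' and ``far'' refer to a sufficiently big uniform constant. The closest-point projection to a subtree $A$ is $p_A$.

\subsection{Hierarchies}
It is convenient to omit containers and to replace large links by passing up.

Let $\s$ be a set of \emph{domains}, with a partial order $\nest$ and a symmetric irreflexive relation $\perp$ such that $U\nest V\perp W$ implies $U\perp W$. Proper nesting is denoted by $\pnest$. Domains that are neither comparable nor orthogonal are \emph{transverse}, written $U\pitchfork V$. We write $U\to V$ if $U\pnest V$ or $U\pitchfork V$. Put $\dn U=\{V\mid V\nest U\}$, and let $\mathcal V^\perp$ be the set of domains orthogonal to all members of $\mathcal V$. The \emph{level} of $U$ is the maximal cardinality of a chain in $\dn U$.

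\begin{definition}[\bf Hierarchy]
A \emph{hierarchy} on a quasigeodesic space $\X$ consists of such a set $\s$, a constant $E\ge1$, geodesic $E$-hyperbolic spaces $\C U$, maps $\pi_U\colon\X\to\C U$, and points $\rho^U_V\in\C V$ for $U\to V$, satisfying the following axioms. We suppress $\pi_U$ in the distance $d_U$.
\begin{enumerate}
\item[(H1)] Each $\pi_U$ is $(E,E)$-coarsely lipschitz and has $E$-dense image.
\item[(H2)] A set of domains with no transverse pair has at most $E$ elements.
\item[(H3)] If $U\pitchfork V$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le E$ for all $x$. If $U\nest V$ and $U,V\to W$, then $d_W(\rho^U_W,\rho^V_W)\le E$.
\item[(H4)] If $U\pnest V$ and $d_U(x,y)>E$, then every geodesic $[\pi_Vx,\pi_Vy]$ passes within $E$ of $\rho^U_V$.
\item[(H5)] For pairwise orthogonal $U_i$ and $p_i\in\C U_i$, there is a \emph{realization point} $x$ with $d_{U_i}(x,p_i)\le E$, and $d_W(x,\rho^{U_i}_W)\le E$ whenever $U_i\to W$.
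\item[(H6)] $d(x,y)$ is bounded in terms of $\sup_Ud_U(x,y)$.
\item[(H7)] For each $C$ there is $N$ such that, among any $N$ domains $U$ with $d_U(x,y)>E$, one is properly nested in a domain $W$ with $d_W(x,y)>C$.
\end{enumerate}
\end{definition}

Every HHS, normalized so that its projections are coarsely onto, is a hierarchy \cite[Remark 1.3, Lemmas 2.2 and 2.5]{BHS2}. Deleting domains of uniformly bounded diameter from a hierarchy leaves a hierarchy. An HHS also has maps $\rho^V_U$ for $U\pnest V$, with $\rho^V_U(\pi_Vx)\approx\pi_Ux$ when $\pi_Vx$ is far from $\rho^U_V$; they can be recovered from (H4) \cite[Proposition 1.11]{BHS2}.

An HHS has the \emph{intersection property} if $\dn U\cap\dn V$ is always empty or of the form $\dn(U\wedge V)$. It has \emph{clean containers} if the container of $U$ in any domain can be chosen orthogonal to $U$.

A domain $U$ is \emph{relevant} for $x,y$ if $d_U(x,y)>10E$. The following facts are immediate from (H3)--(H5), the third by way of the second.
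\begin{enumerate}
\item[(F1)] If $U\to W$ and $U$ is relevant for $x,y$, then $\rho^U_W$ is within $E$ of $[\pi_Wx,\pi_Wy]$.
\item[(F2)] If $U\perp V$ and $U,V\to W$, then $d_W(\rho^U_W,\rho^V_W)\le2E$.
\item[(F3)] Suppose $U,U'\to W$ and $d_W(\rho^U_W,\rho^{U'}_W)>4E$. If $U,U'\nest V$, then $W\nest V$. If $U,U'\perp V$, then $W\perp V$.
\end{enumerate}

\subsection{Trees of hierarchically hyperbolic spaces}
We follow \cite[Section 2]{BR}. A tree of HHSs $\T$ consists of a tree $T$, uniform HHSs $(\X_v,\s_v)$ and $(\X_e,\s_e)$, and uniform hieromorphisms $\phi_v\colon\X_e\to\X_v$ for $v\in e$. A hieromorphism is injective on domains, preserves the three relations, and comes with maps of hyperbolic spaces that coarsely commute with all projections. It is \emph{full} if these maps are uniform quasi-isometries and its image on domains has the form $\dn S$. The space $\X=\X(\T)$ is obtained from $\bigsqcup_v\X_v$ by joining the two images of each point of each $\X_e$ by an edge. From now on $\T$ is admissible.

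Identifying the two images of each domain of each $\s_e$ partitions $\bigsqcup_v\s_v$ into \emph{classes}. A class $V$ has one representative $V_v$ at each vertex of a subtree $T_V$, its \emph{support}. Two classes are related as their representatives are at any common vertex, and are transverse if their supports are disjoint. By fullness,
\[U\nest V\ \Longrightarrow\ T_V\subseteq T_U.\]

For $K\ge0$, let $\K=\K_K$ be the set of classes having a representative of diameter greater than $K$. For a subtree $B$, put $\K(B)=\{V\in\K\mid B\subseteq T_V\}$. Each $\K(v)$ is a hierarchy on $\X_v$, uniformly in $v$.

\begin{definition}\label{d:main}
The tree $\T$ has \emph{bounded holonomy} if, for some $K$, there are uniformly hyperbolic geodesic spaces $\C V$ for $V\in\K$, and uniform quasi-isometries $c_v\colon\C V_v\to\C V$ for $v\in T_V$, such that the following hold when each $\C V_v$ is identified with $\C V$ by $c_v$.
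\begin{enumerate}
\item[(B1)] $\pi_{V_u}(\phi_ux)\approx\pi_{V_v}(\phi_vx)$ for each edge $e=\{u,v\}$ of $T_V$ and $x\in\X_e$.
\item[(B2)] $\rho^{U_u}_{V_u}\approx\rho^{U_v}_{V_v}$ whenever $U\to V$ and $u,v\in T_U\cap T_V$.
\item[(B3)] $\rho^{V_u}_{U_u}(p)\approx\rho^{V_v}_{U_v}(p)$ whenever $U\pnest V$, $u,v\in T_V$, and $p$ is far from $\rho^{U_u}_{V_u}$.
\end{enumerate}
It has \emph{finite height} if, for some $K$ and $n$ and every geodesic $[u,v]$ of $T$, there are at most $n$ distinct segments $T_V\cap[u,v]$ with $V\in\K(u)$.

An HHS structure on $\X$ \emph{extends} $\T$ if, for some $K$, it contains $\K$ and the following hold uniformly in $v$. The relations on $\K(v)$ are those of $\s_v$. For $V\in\K(v)$ there are quasi-isometries $\C V_v\to\C V$ coarsely commuting with the projections of $\X_v$ and with the points $\rho$. The projection of $\X_v$ to every other domain is bounded.
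\end{definition}

All three conditions persist when $K$ increases. Uniformly bounded supports give bounded holonomy and finite height. More generally, suppose that the comparison maps, which are the compositions of edge maps and their quasi-inverses along geodesics, are uniform quasi-isometries commuting with the relative projections up to uniform error. Then $\T$ has bounded holonomy: take for $c_v$ the comparison map to the vertex of $T_V$ nearest a fixed root.

\begin{example}[Gersten's group]\label{e:gersten}
Let $F=F(a,b,c)$, and let $\theta$ be the automorphism $a\mapsto a$, $b\mapsto ba$, $c\mapsto ca^2$. Give $F$ the structure coming from hyperbolicity relative to $\langle a\rangle$. Its domains are the cosets of $\langle a\rangle$ and a maximal domain, whose space is the Bass--Serre tree with vertex set $F/\langle a\rangle$. The map $\theta$ is a quasi-isometry permuting the cosets, and it induces isometries of all the hyperbolic spaces. So the tree of spaces of $F\rtimes_\theta\Z$ is admissible, has isometric comparison maps, and satisfies (3). But this group has no coarse median \cite{MP,BGGH}, so it is not an HHS. Condition (B2) fails: $\theta^n$ fixes $\langle a\rangle$ pointwise, and moves the projection of $b^{-1}\langle a\rangle$ to $\langle a\rangle$ by $n$.
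\end{example}

\section{General structure results}\label{s:structure}

The first lemma is a form of Durham's strong passing up \cite[Section 4]{Du}; compare \cite[Lemma 1.6]{BHS4}. We prove it because our axioms are weaker. If necessary, adjoin a greatest domain whose space is a point.

\begin{lemma}\label{l:pass}
Fix $x,y$ in a hierarchy. The bounds below do not depend on $x,y$ or $W$.
\begin{enumerate}
\item[(a)] Consider the maximal elements among the relevant domains $U\pnest W$. A family of them whose points $\rho^U_W$ span a set of diameter at most $r$ has cardinality bounded in terms of $r$.
\item[(b)] Given $k$ and $C$, any sufficiently many relevant domains include $k$ that are properly nested in a common $W$, with their points $\rho^U_W$ pairwise more than $C$ apart.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For transverse relevant $U,V$, write $U<V$ if $d_U(y,\rho^V_U)\le E$ and $d_V(x,\rho^U_V)\le E$. By (H3), either $U<V$ or $V<U$. By (H2) and Ramsey's theorem, a very large family contains $U_0,\dots,U_{n+1}$ with $U_i<U_j$ for $i<j$, and $n$ as big as we wish. Let $x',y'$ be realization points for $U_0,U_{n+1}$. Then $d_{U_i}(x',y')>6E$ for $1\le i\le n$. By (H7), one of these $U_i$ is properly nested in some $Z$ with $d_Z(x',y')>r+20E$.

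Since $U_0,U_{n+1}\pitchfork U_i$, we have $U_0,U_{n+1}\to Z$, and their points in $\C Z$ are more than $r+18E$ apart. So $Z\neq W$, while $Z\nest W$ by (F3) and $Z$ is relevant by (F1). This contradicts the maximality of $U_i$.

(b) Induct on the level of a domain $W$ in which all the given domains are nested. If the conclusion fails for $W$, a definite proportion of them have their points $\rho^U_W$ in one ball of radius $C$. By (H3) and (a), a definite proportion of those are nested in a single $W'\pnest W$.
\end{proof}

By (H4), the points $\rho^U_W$ in (a) lie near $[\pi_Wx,\pi_Wy]$. So the number of these maximal domains is linearly bounded in $d_W(x,y)$, which is the large links axiom. Thus a hierarchy with a greatest domain satisfies all the HHS axioms except containers, and its orthogonal families have bounded size. Such a structure is an \emph{almost HHS}, and Berlyne and Russell prove that it becomes an HHS after adding domains whose spaces are points \cite[Theorem A.1]{ABD}. Therefore:

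\begin{lemma}\label{l:complete}
Every hierarchy becomes an HHS structure after adding domains whose spaces are points.
\end{lemma}

In particular we may use, in any hierarchy and with uniform constants, the following results of \cite[Sections 3--5]{BHS2}: realization of consistent tuples, the distance formula, hierarchy paths (uniform quasigeodesics projecting to unparametrized quasigeodesics), gates, and product regions.

An \emph{ideal} is a downward closed set $I\subseteq\s$ for which the sets $\{\rho^U_W\mid U\in I,\ U\to W\}$, for $W\notin I$, have bounded diameter. For $W\notin I\cup I^\perp$ this set is non-empty; we write $I\to W$, and let $\rho^I_W$ be one of its points. By (F3), any intersection of sets $\dn U$ and $U^\perp$ is an ideal, with bound $4E$.

\begin{lemma}\label{l:ideal}
For an ideal $I$ and $x,z\in\X$, there is a point $x[I\leftarrow z]$ whose projection to $\C W$ is close to $\pi_Wz$ if $W\in I$, to $\pi_Wx$ if $W\in I^\perp$, and to $\rho^I_W$ otherwise. The error depends only on the hierarchy and the bound for $I$.
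\end{lemma}

\begin{proof}
For $I=\dn U$ this is the product region \cite[Construction 5.10]{BHS2}, and we write $x[U\leftarrow z]$. In general, each consistency inequality involves two non-orthogonal domains $W,W'$, so it suffices to realize their two coordinates by a point. If both are in $I$, or both in $I^\perp$, use $z$ or $x$. Otherwise, say $U'\to W'$ with $U'\in I$ and $W'\notin I$. Use $z[W\leftarrow z]$ if $W\in I$, and $x[U'\leftarrow z]$ if $W\in I^\perp$. In the remaining case use $x[U\leftarrow z][U'\leftarrow z]$, where $U\in I$ and $U\to W$.
\end{proof}

We use two properties of this operation. By (H6), $[I\leftarrow z]$ sends bounded sets to bounded sets, with bounds independent of $z$. By (F2), for pairwise orthogonal ideals $I_j$, the point
\begin{equation}\label{eq:iterate}
x[I_1\leftarrow z_1]\cdots[I_k\leftarrow z_k]
\end{equation}
has the coordinates of $z_j$ on $I_j$, those of $x$ on $\bigcap_j I_j^\perp$, and coordinate $\rho^{I_j}_W$ whenever $I_j\to W$.

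Let $\mathcal L(\s)$ be the family of non-empty intersections of sets $\dn U$ and $U^\perp$, including $\s$ itself. For the lattice-theoretic point of view, see \cite{HMS}.

\begin{lemma}\label{l:lattice}
If chains in $\mathcal L(\s)$ have bounded length, then $\mathcal L(\s)$ indexes an HHS structure with the intersection property and clean containers, obtained from $\s$ by adding domains whose spaces are points.
\end{lemma}

\begin{proof}
Identify $U$ with $\dn U$, and give each other ideal a one-point space. Nesting is inclusion, and $I\perp J$ means $I\subseteq J^\perp$. Use the points $\rho^I_W$. Axiom (H2) follows from the bounds on chains and orthogonal families, by Ramsey's theorem. Axiom (H3) follows from the definition of an ideal, and (H5) from \eqref{eq:iterate}. The other axioms are unaffected, and large links follows from Lemma \ref{l:pass}. The wedge is $I\cap J$, and $J\cap I^\perp$ is a clean container for $I$ in $J$.
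\end{proof}

The first assertion of the next lemma is part of \cite[Theorem E]{BR}.

\begin{lemma}\label{l:edge}
Let $v\in e$, and let $W\in\s_v$ lie outside the image of $\s_e$. Then $\pi_W(\phi_v\X_e)$ is uniformly bounded. It is uniformly close to $\rho^U_W$ for every $U\to W$ of large diameter in the image of $\s_e$.
\end{lemma}

\begin{proof}
Let $\dn S$ be the image of $\s_e$. If the quasiconvex set $\pi_W(\phi_v\X_e)$ has very large diameter, it contains distant points $\pi_Wz,\pi_Wz'$ joined by a geodesic far from $\rho^S_W$, when this point is defined. Take the gates of $z[W\leftarrow z]$ and $z[W\leftarrow z']$ on $\phi_v\X_e$. They are far apart in $\C W$, and close in every domain not nested in $W$. By (H3) and (H4) they are also close in every domain nested in both $W$ and $S$. So their preimages in $\X_e$ are close by (H6), contradicting the lipschitz property. The second assertion follows from (F1).
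\end{proof}

\section{Combination theorem}\label{s:comb}

\subsection{Adapted families of subtrees}
Let $\A$ be a family of subtrees of $T$ that contains $T$, is closed under non-empty intersections, and has chains of bounded length. For $A\in\A$, let $\C A$ be the graph obtained from $A$ by joining any two vertices that lie in a common $B\in\A$ with $B\subsetneq A$. Write $d_A(u,v)$ for the distance in $\C A$ from $p_A(u)$ to $p_A(v)$.

The subtrees responsible for the edges of a path in $\C A$ from $u$ to $v$ cover $[u,v]$. So the path comes within $1$ of every vertex of $[u,v]$. It follows that geodesics of $\C A$ are uniformly Hausdorff close to geodesics of $A$, and that $\C A$ is uniformly hyperbolic.

\begin{lemma}\label{l:descent}
For each $C$ there is $N$ such that, given $N$ disjoint subsegments of a geodesic $[u,v]$ of $T$, some $A\in\A$ with $d_A(u,v)>C$ contains three of them.
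\end{lemma}

\begin{proof}
Let $n_0=3$ and $n_\ell=(C+1)(n_{\ell-1}+1)$, and let $N=n_\ell$ for $\ell$ the level of $T$ in $\A$. Choose $A$ of least level $\ell$ containing at least $n_\ell$ segments. Each edge of $T$, and each smaller member of $\A$, meets at most $n_{\ell-1}+1$ segments. Since $d_A(u,v)$ such subtrees cover $A\cap[u,v]$, we get $d_A(u,v)\ge C+1$.
\end{proof}

We call $\A$ \emph{adapted} if $A\cap T_V$ has uniformly bounded diameter in $\C A$ whenever $A\in\A$, $V\in\K$ and $A\not\subseteq T_V$. Under finite height, the intersections of supports may form infinite chains, so we first cut the supports into pieces.

\begin{lemma}\label{l:adapted}
If $\T$ has finite height, there is an adapted family.
\end{lemma}

\begin{proof}
Fix a root $o$ and put $r(V)=p_{T_V}(o)$. For vertices $r,w$, let $\Sigma_r(w)=\{V\in\K(w)\mid r(V)=r\}$. An \emph{$r$-piece} is a maximal subtree on which $\Sigma_r$ is constant and non-empty. Finite height on $[w,o]$ shows that $\Sigma_r(w)\ne\emptyset$ for at most $n$ values of $r$. So each vertex lies in at most $n$ pieces. The family $\A$ consisting of $T$ and the non-empty intersections of pieces therefore has bounded chains.

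The support $T_V$ is a union of $r$-pieces, where $r=r(V)$. For $w\in T_V$, the set $\Sigma_r$ decreases along $[r,w]$ and takes at most $n$ values, again by finite height. So each geodesic in $T_V$ is covered by $2n$ pieces contained in $T_V$. If $A\not\subseteq T_V$, each of them meets $A$ in a set of diameter at most $1$ in $\C A$. Hence $A\cap T_V$ has diameter at most $4n$.
\end{proof}

\begin{lemma}\label{l:canonical}
Suppose that chains of sets $\K(B)$, for finite subtrees $B$, have bounded length. Then $\T$ has finite height, and the family $\A_0$ consisting of $T$ and all non-empty intersections of supports of classes in $\K$ is adapted.
\end{lemma}

\begin{proof}
Finite height is immediate. Given $A_1\subsetneq\dots\subsetneq A_m$ in $\A_0$, choose $a_1\in A_1$ and $a_i\in A_i\setminus A_{i-1}$. If $B_i$ is the subtree spanned by $a_1,\dots,a_i$, then the sets $\K(B_i)$ strictly decrease. So chains in $\A_0$ are bounded. Finally, a non-empty $A\cap T_V\ne A$ belongs to $\A_0$, and so has diameter at most $1$ in $\C A$.
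\end{proof}

\subsection{Index set, relations, and projections}\label{ss:index}
Assume that $\T$ has bounded holonomy, and let $\A$ be adapted for $\K$. We may take $K$ so big that Lemma \ref{l:edge} applies to all representatives of classes in $\K$. Let
\[\s=\K\sqcup\A,\]
and put $T_A=A$ for $A\in\A$. The relations on $\K$ are already defined. Members of $\A$ are ordered by inclusion and are never orthogonal to each other. For $V\in\K$ and $A\in\A$, declare
\[V\perp A\iff V\in\K(A),\qquad\qquad V\nest A\iff T_V\cap A\neq\emptyset\ \text{ and }\ V\in\K(A)^\perp.\]
No member of $\A$ is nested in a class. Each $\K(A)$ is downward closed and decreases as $A$ grows. From this one checks directly that $\nest$ is transitive and that orthogonality passes to nested domains. Nested or orthogonal domains have intersecting supports.

For $x\in\X_w$, put $\pi_A(x)=p_A(w)$, and put $\pi_V(x)=c_w\pi_{V_w}(x)$ if $w\in T_V$. Over a component of $T\setminus T_V$, attached by an edge $e$ at $v\in T_V$, let $\pi_V$ be constant, with value in the bounded set $\pi_V(\phi_v\X_e)$. Thus, for every $D\in\s$, the map $\pi_D$ is constant over each component of $T\setminus T_D$.

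The points $\rho^D_W$, for $D\to W$, are defined as follows.
\begin{itemize}
\item If $W=A\in\A$, then $A\not\subseteq T_D$, so $p_A(T_D)$ is uniformly bounded in $\C A$. Choose a point in it.
\item If $W\in\K$ and $T_D\cap T_W=\emptyset$, take the value of $\pi_W$ over $T_D$.
\item If $D,W\in\K$ have a common vertex, take the point given by (B2).
\item If $D=A\in\A$ meets $T_W$, with $W\in\K$, then some $U\in\K(A)$ is not orthogonal to $W$. As $W\notin\K(A)$, we have $U\to W$. Put $\rho^A_W=\rho^U_W$.
\end{itemize}
The key property is
\begin{equation}\label{eq:key}
D\to W,\quad a\in T_D\setminus T_W\quad\Longrightarrow\quad\pi_W(\X_a)\approx\rho^D_W.
\end{equation}
In the first two cases this is the definition. In the third, the edge leaving $T_W$ towards $a$ lies in $T_D$, and Lemma \ref{l:edge} applies. The fourth reduces to the third.

The next lemma is used for both implications of Theorem \ref{A}.

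\begin{lemma}\label{l:gate}
Suppose that the projections $\pi_V$, for $V\in\K(v)$, extend from $\X_v$ to $\X$ so that \textup{(H3)} and \textup{(H4)} hold. Then each $x\in\X$ has a \emph{gate} $\mathfrak g_v(x)\in\X_v$ with $\pi_V\mathfrak g_v(x)\approx\pi_Vx$ for all $V\in\K(v)$.
\end{lemma}

\begin{proof}
We check that $(\pi_Vx)$ is a consistent tuple for $\X_v$. For transverse pairs this is (H3). If $U\pnest V$ and $\pi_Vx$ is far from $\rho^U_V$, choose $y\in\X_v$ with $\pi_Vy\approx\pi_Vx$. Then $\pi_Uy\approx\pi_Ux$ by (H4), so this pair of coordinates is consistent.
\end{proof}

In a structure extending $\T$, the vertex spaces are therefore uniformly hierarchically quasiconvex. They are uniformly quasi-isometrically embedded by the distance formula.

\subsection{Proof of Theorem \ref{A}: sufficiency}\label{ss:suff}
By Lemmas \ref{l:adapted} and \ref{l:complete}, it suffices to show that $\s$ is a hierarchy; the resulting structure extends $\T$ by construction. Throughout, $x\in\X_u$, $y\in\X_v$ and $\sigma=[u,v]$.

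\smallskip\noindent{\bf (Projections and complexity)} Axiom (H1) follows from (B1) and Lemma \ref{l:edge}. In a finite set of domains with no transverse pair, the members of $\A$ form a chain. The classes have pairwise intersecting supports, and hence a common vertex. This gives (H2).

\smallskip\noindent{\bf (Consistency)} Let $D\pitchfork W$, and let $a,b$ be the projections of $u$ to $T_D,T_W$. If $[u,a]$ misses $T_W$, then $\pi_Wx\approx\rho^D_W$ by \eqref{eq:key}. The case where $[u,b]$ misses $T_D$ is symmetric. Otherwise $a=b$. If one of the domains, say $W$, is in $\A$, then $\pi_Wx=a\in p_W(T_D)$, as required. If both are classes, some point of $\X_a$ has coarsely the same two coordinates as $x$, and we use consistency in $\X_a$.

Now let $D\nest D'$ and $D,D'\to W$. If $W\in\A$, the bounded sets $p_W(T_D)$ and $p_W(T_{D'})$ intersect. Suppose $W\in\K$. If $T_D\cap T_{D'}\not\subseteq T_W$, use \eqref{eq:key}. Otherwise $D$ is a class, since $D\in\A$ would give $D\subseteq T_W$ and so $D\perp W$. Pick $a\in T_D\cap T_{D'}$. If $D'$ is a class, use (H3) in $\X_a$. If $D'\in\A$, then $\rho^{D'}_W=\rho^U_W$ for some $U\in\K(D')$. Since $D\perp U$, we can use (F2) in $\X_a$.

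\smallskip\noindent{\bf (Bounded geodesic image)} Let $D\pnest W$ with $d_D(x,y)$ large, so that $\sigma$ meets $T_D$. If $W\in\A$, then $p_W(\sigma)$ meets $p_W(T_D)$, and every geodesic $[\pi_Wx,\pi_Wy]$ passes within $1$ of the intersection.

If $W\in\K$, then $D\in\K$ and $T_W\subseteq T_D$. Suppose $u\notin T_W$, and let $e$ be the edge leaving $T_W$ towards $u$. If $e\subseteq T_D$, then $\pi_Wx\approx\rho^D_W$ by \eqref{eq:key}, and we are done. If not, replace $x$ by a point of the image of $\X_e$ over $T_W$; this changes both coordinates boundedly. Treating $y$ likewise, we may assume $u,v\in T_W$. If $[\pi_Wx,\pi_Wy]$ were far from $\rho^D_W$, then (B3) and the axioms in $\X_u$ and $\X_v$ would give
\[\pi_Dx\approx\rho^{W_u}_{D_u}(\pi_Wx)\approx\rho^{W_v}_{D_v}(\pi_Wx)\approx\rho^{W_v}_{D_v}(\pi_Wy)\approx\pi_Dy,\]
a contradiction.

\smallskip\noindent{\bf (Partial realization)} An orthogonal family consists of classes $V_i$ and at most one $A\in\A$. Choose a vertex $a$ common to all the supports, next to the prescribed point of $\C A$ if $A$ is present. Let $z\in\X_a$ realize the prescribed coordinates in the $V_i$.

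If $A$ is present, then $I=\K(A)$ contains the $V_i$, and it is an ideal of $\K(a)$ with uniform bound, by \eqref{eq:key}. Replace $z$ by $z[I\leftarrow z]$. For $W\in\K(a)$, we have $A\to W$ exactly when $I\to W$. So $z$ has the required coordinates on $\K(a)$. It has them on the other classes by \eqref{eq:key}, and on $\A$ by definition.

\smallskip\noindent{\bf (Uniqueness)} Suppose all $d_D(x,y)\le\kappa$. Lemma \ref{l:descent}, applied to the vertices of $\sigma$, bounds the length of $\sigma$ in terms of $\kappa$. By uniqueness in $\X_u$, the distance from $x$ to $\mathfrak g_u(y)$ is bounded in terms of $\kappa$. If $u\ne v$ and $e$ is the first edge of $\sigma$, all coordinates of $\mathfrak g_u(y)$ are close to those of $\phi_u\X_e$. So $\mathfrak g_u(y)$ is close to $\phi_u\X_e$, by hierarchical quasiconvexity. Cross $e$, and induct on the length of $\sigma$.

\smallskip\noindent{\bf (Passing up)} Consider very many domains $D$ with $d_D(x,y)$ large. The segments $\sigma_D=\sigma\cap T_D$ are non-empty, so either many of them share a vertex $w$, or many are pairwise disjoint.

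In the first case only boundedly many of these domains lie in $\A$. Indeed, if $w\in A$ and $d_A(u,v)>2$, then $A$ is the smallest member of $\A$ containing one of $A\cap[w,u]$ and $A\cap[w,v]$, and such members form two chains. So many of the domains lie in $\K(w)$, and we apply (H7) in $\X_w$ to $\mathfrak g_w(x)$ and $\mathfrak g_w(y)$.

In the second case, Lemma \ref{l:descent} gives $A$ with $d_A(x,y)>C$ containing three of the segments. Let $\sigma_D$ be the middle one, so that $A\setminus T_D$ has vertices of $\sigma$ on both sides of $\sigma_D$. If $D\in\A$, then $A\cap D$ has diameter greater than $1$ in $\C D$, so $D\subsetneq A$. If $D\in\K$, then $D$ is not orthogonal to $A$. Nor is it transverse to $A$, since \eqref{eq:key} would give $\pi_Dx\approx\rho^A_D\approx\pi_Dy$. In both cases $D\pnest A$.\qed

\subsection{Proof of Theorem \ref{A}: necessity}
Fix a structure extending $\T$. Conditions (B1), (B2) and (B3) follow from the lipschitz property, the definition of an extension, and (H4), respectively.

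Suppose finite height fails. Then there are arbitrarily long sequences $v_0,\dots,v_N$ of widely spaced vertices, in order on a geodesic, and classes $V_1,\dots,V_N$ of very large diameter, with $T_{V_j}\cap[v_0,v_N]=[v_0,v_j]$. Let $u_i$ be the vertex following $v_{i-1}$.

Take $b\in\X_{v_i}$, $a=\mathfrak g_{u_i}(b)$ and $a'=\mathfrak g_{v_i}(a)$. The points $a,a'$ are far apart, but close in every domain of $\K(u_i)\cup\K(v_i)$. By (H6) there is a domain $A_i$ in which $\X_{u_i}$ and $\X_{v_i}$ have bounded projections that are far apart. We claim that
\[A_i\perp V_j\iff i\le j.\]

Let $i\le j$, so that both vertex spaces project coarsely onto $\C V_j$. Then $A_i\ne V_j$, and (F1) excludes $V_j\to A_i$. We also exclude $A_i\pnest V_j$, by applying (H4) to points of the two spaces with the same $V_j$-coordinate, far from $\rho^{A_i}_{V_j}$. So $A_i\perp V_j$.

Let $i>j$, and suppose $A_i\perp V_j$. By (H5) there is $z$ with $\pi_{A_i}z\approx\pi_{A_i}(\X_{v_i})$ and with $\pi_{V_j}z$ far from the bounded set $\pi_{V_j}(\X_{u_{j+1}})$. A hierarchy path from $z$ to a point of $\X_{v_j}$ with the same $V_j$-coordinate stays far from $\X_{u_{j+1}}$. So $z$ lies on the same side of $u_{j+1}$ as $v_j$. A hierarchy path from $z$ to $\X_{v_i}$ must then pass close to $\X_{u_i}$. This is impossible, as its $A_i$-coordinate is coarsely constant. The claim follows.

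In particular the $A_i$ are distinct. A hierarchy path from $\X_{v_0}$ to $\X_{v_N}$ passes close to each intermediate vertex space, so all the $A_i$ are relevant for its endpoints. Lemma \ref{l:pass}(b) gives $i<j<l$ and $W$ with $A_i,A_j,A_l\pnest W$, whose points $\rho$ are more than $4E$ apart. By (F3), $W\perp V_j$. Hence $A_l\perp V_j$, contradicting the claim.\qed

\subsection{The intersection property and clean containers}

\begin{proposition}\label{p:BR}
If the vertex spaces have the intersection property, then $\T$ has finite height. If they also have clean containers and $\T$ has bounded holonomy, then some structure extending $\T$ has both properties.
\end{proposition}

\begin{proof}
Call a subset of $\s_v$ \emph{principal} if it is empty or of the form $\dn Z$. Principal sets are closed under intersection, and their chains are bounded. By fullness, intersecting a principal set with the image of an edge and carrying it across gives a principal set. So the classes supported on a finite subtree $B\ni v$ form a principal subset of $\s_v$, and Lemma \ref{l:canonical} applies.

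Assume clean containers too. For any class $V$, the traces of $\dn V$ and $V^\perp$ on $\s_v$ are principal: they are obtained by carrying principal sets from $p_{T_V}(v)$ to $v$.

Build $\s$ from $\A_0$. By Lemma \ref{l:lattice}, it suffices to bound the length of a \emph{ladder}: domains $D_i$ and sets $L_i$, each of the form $\dn D$ or $D^\perp$, with $D_i\notin L_i$ and $D_i\in L_j$ for $j<i$. Passing to a subsequence, we may assume that all $D_i$ are of one type, as are all $L_i$. If $D_i\in\A_0$, or if $L_i=A_i^\perp$ with $A_i\in\A_0$, the ladder gives a chain in $\A_0$.

So let the $D_i$ be classes. Ladders whose $D_i$ have a common vertex, with $L_i=\dn V_i$ or $V_i^\perp$ for classes $V_i$, are bounded by principality. If $L_i=\dn V_i$, the supports of the $D_i$ with $i>1$ all contain $T_{V_1}$. Suppose $L_i=V_i^\perp$. If two of the $V_j$ in the first half have disjoint supports, the $D_i$ in the second half have a common vertex. Otherwise those $V_j$ have a common vertex, and we exchange the roles of $D$ and $V$, reversing the order. Finally, by the Helly property for subtrees, $\K\cap\dn A=\K\cap\K(A)^\perp$ for $A\in\A_0$. This reduces the case $L_i=\dn A_i$ to the previous one.
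\end{proof}

\section{Hierarchically hyperbolic groups}\label{s:groups}

Let $G$ act freely, isometrically and with finitely many orbits on a quasigeodesic space $\X$ with finite balls. A \emph{$G$-hierarchy} is a hierarchy on $\X$ with all $\C U$ unbounded, together with a cofinite action of $G$ on $\s$ preserving the relations and an action by isometries $\C U\to\C gU$. We require the projections to be equivariant and the points $\rho$ to be uniformly coarsely equivariant. The unbounded domains of an HHG form a $G$-hierarchy on $G$; see \cite[Section 2.1]{DHS} for exact equivariance.

Say that $V$ is \emph{$R$-active} at $x$ if the ball of radius $R$ about $x$ has projection of diameter greater than $20E$ in $\C V$. By (H7), only finitely many domains are $R$-active at $x$. Hence:
\begin{enumerate}
\item[(L)] For $H\le G$ and domains $V_1,\dots,V_k$, the elements $h\in H$ such that all $V_i$ are $R$-active at $hx$ form finitely many right cosets of $H\cap\bigcap_i\Stab(V_i)$.
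\end{enumerate}

\subsection{Orthogonal families}
An ideal is \emph{split} if its maximal elements are pairwise orthogonal. Part (c) below follows the proof of the eyrie theorem of Petyt and Spriano \cite[Section 3]{PS}.

\begin{lemma}\label{l:split}
In a $G$-hierarchy the following hold.
\begin{enumerate}
\item[(a)] Chains of split ideals have length bounded in terms of $E$.
\item[(b)] There are finitely many orbits of split ideals.
\item[(c)] If an ideal $I$ is invariant under $H\le G$, and $\pi_U(Hx)$ is unbounded for all $U\in I$, then $I$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sum of $(E+1)^{\mathrm{level}(W)}$ over the maximal elements $W$ is a bounded quantity. It increases by at least $1$ at each step of a chain, since there are at most $E$ maximal elements.

(b) By cofiniteness, each $U$ has points $x_U,y_U$ at uniformly bounded distance with $d_U(x_U,y_U)$ large. Given an orthogonal family $U_1,\dots,U_k$, form \eqref{eq:iterate} once with the $x_{U_j}$ and once with the $y_{U_j}$. The results are uniformly close by (H6). So all $U_j$ are $R$-active at one point, with $R$ uniform, and this leaves finitely many orbits.

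(c) Let $M$ be the set of maximal elements, and suppose $U'\pitchfork U$ in $M$. We first find $U''\in M$, transverse to $U$, with $d_U(\rho^{U'}_U,\rho^{U''}_U)>20E$. Choose more than $E$ elements $h_i\in H$ for which the numbers $d_U(h_ix,\rho^{U'}_U)$ are very large and very far from one another. By (H2), two of the domains $h_i^{-1}U\in M$ are equal or transverse. If $h_i^{-1}U=h_j^{-1}U$, take $U''=h_ih_j^{-1}U'$; its point in $\C U$ is at distance about $d_U(h_jx,\rho^{U'}_U)$ from $\pi_U(h_ix)$. If they are transverse, apply (H3) to $x$. After possibly exchanging $i$ and $j$, the domain $U''=h_ih_j^{-1}U$ has $\rho^{U''}_U\approx\pi_U(h_ix)$.

Iterating gives $U_0,\dots,U_n\in M$, with $n$ arbitrary, consecutive terms transverse, and $d_{U_i}(\rho^{U_{i-1}}_{U_i},\rho^{U_{i+1}}_{U_i})>20E$. By (H3) and induction, if $d_{U_i}(z,\rho^{U_{i+1}}_{U_i})>E$, then $d_{U_j}(z,\rho^{U_{j-1}}_{U_j})\le E$ for all $j>i$. The same holds in the reverse direction. Since each $\C U_i$ is unbounded, the $U_i$ are distinct. Moreover, $U_1,\dots,U_{n-1}$ are relevant for a pair of realization points of $U_0$ and $U_n$. By Lemma \ref{l:pass}(b), two of them are properly nested in some $W$, with points $\rho$ farther apart than the bound for $I$. So $W\in I$, contradicting maximality.
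\end{proof}

\begin{lemma}\label{l:perp}
In a $G$-hierarchy, every set $\mathcal V^\perp$ is a split ideal.
\end{lemma}

\begin{proof}
By Lemma \ref{l:split}(a), it suffices to treat finite $\mathcal V$. Let $H=\bigcap_{V\in\mathcal V}\Stab(V)$. Choose a finite set $F\ni x$ with large projection to each $V\in\mathcal V$. For $U\in\mathcal V^\perp$ and $z\in\X$, the operation $[U\leftarrow z]$ coarsely preserves these projections, and sends $F$ to a set of diameter bounded independently of $z$. So all $V\in\mathcal V$ are $R$-active at $x[U\leftarrow z]$, with $R$ independent of $z$. By (L), these points lie in a bounded neighbourhood of $Hx$. Thus $\pi_U(Hx)$ is unbounded, and Lemma \ref{l:split}(c) applies.
\end{proof}

\subsection{Proof of Theorem \ref{D}(a)}
We prove a statement that also serves for Theorem \ref{B}.

\begin{proposition}\label{p:hhg}
A group with a $G$-hierarchy has an HHG structure with the intersection property and clean containers, in which hierarchically quasiconvex subsets remain hierarchically quasiconvex.
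\end{proposition}

\begin{proof}
A domain $U$ is nested in some maximal element $\overline U$ of the split ideal $U^{\perp\perp}$. Any other maximal element would be orthogonal to $U$, hence to itself. So
\[U^{\perp\perp}=\dn\overline U,\qquad \overline U^\perp=U^\perp.\]
The map $U\mapsto\overline U$ is equivariant, idempotent and order preserving. Let $\s'$ be its image, and for $W\in\s'$ put $[W]=\{U\mid\overline U=W\}$. This set is upward closed in $\dn W$ and contains no orthogonal pair. We merge it into a single domain.

Fix a large $C$. Let $\C'W$ be the graph with vertex set $\X$ in which $x,y$ are adjacent if $d_U(x,y)\le C$ for all $U\in[W]$. We claim that $[W]$ is a hierarchy on $\C'W$, uniformly in $W$. Axioms (H1)--(H5) are inherited. Axiom (H7) follows from Lemma \ref{l:pass}(b), (F1) and (F3).

For (H6), suppose $d_U(x,y)\le\kappa$ for all $U\in[W]$. Along a discrete hierarchy path from $x_0=x$ to $y$, let $x_{i+1}$ be the first point after $x_i$ at distance greater than $1$ from it in $\C'W$. That distance is $2$, and $d_{U_i}(x_i,x_{i+1})>C$ for some $U_i\in[W]$. As the path projects to unparametrized quasigeodesics and $C$ is large, $U_i$ is relevant for $x,y$, and the number of times it occurs is bounded in terms of $\kappa$. By (H7) for $[W]$, so is the number of distinct $U_i$. This proves the claim.

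An HHS without orthogonality is hyperbolic \cite[Corollary 2.16]{BHS4}. By cofiniteness, the graphs $\C'W$ are uniformly hyperbolic. We will use repeatedly that two points are close in $\C'W$ exactly when they are close in all $U\in[W]$.

We check that $\s'$ is a hierarchy on $\X$, with spaces $\C'W$ and the identity maps as projections. For $V\to W$ in $\s'$, take as relative projection a realization point $x_V$ of $V$. For $V_1\in[V]$ and $U\in[W]$ we have $V_1\to U$, and
\[\pi_U(x_V)\approx\rho^V_U\approx\rho^{V_1}_U.\]
If $V\pitchfork W$, then $V_1\pitchfork U$. So (H3) follows from (H3) in $\s$. Axioms (H1), (H2) and (H6) are clear, and (H5) follows from \eqref{eq:iterate}.

For (H4), let $V\pnest W$, and let $x,y$ be far apart in $\C'V$. Some $V_1\in[V]$ is relevant. By (F1), $\pi_U(x_V)$ is close to $[\pi_Ux,\pi_Uy]$ for every $U\in[W]$. Let $m$ be a centre of the triangle $x,y,x_V$ in $\C'W$. It is close to the three hierarchy paths of $(\C'W,[W])$ joining these points. So $\pi_Um$ is a centre of the projected triangle, that is, $\pi_Um\approx\pi_U(x_V)$. Hence $m\approx x_V$ in $\C'W$.

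For (H7), let $x,y$ be far apart in many $\C'W_i$, and choose relevant $U_i\in[W_i]$. Lemma \ref{l:pass}(b) and (F1) give $Z$ above two of them, say $U_1$ and $U_2$, with $d_Z(x,y)$ as large as we wish. Then $x,y$ are far apart in $\C'\overline Z$, and one of $W_1,W_2$ is properly nested in $\overline Z$.

Since $\dn W=W^{\perp\perp}$ for $W\in\s'$, every member of $\mathcal L(\s')$ has the form $\mathcal V^\perp\cap\s'$. By Lemmas \ref{l:perp} and \ref{l:split}, this family has bounded chains and finitely many orbits. Lemma \ref{l:lattice} now gives the required HHG structure.

Finally, let $Y$ be hierarchically quasiconvex for $\s$. A point on a geodesic of $\C'W$ between points of $Y$ is close to a hierarchy path of $(\C'W,[W])$. So it is close to its gate on $Y$ in every $U\in[W]$, and hence in $\C'W$. Thus $Y$ is uniformly quasiconvex in each $\C'W$. The realization condition in the definition of hierarchical quasiconvexity is inherited from $\s$.
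\end{proof}

\subsection{Finite graphs of hierarchically hyperbolic groups}
Let $\T$ be the Bass--Serre tree of spaces of a finite graph of HHGs \cite[Section 8.2]{BHS2}, and assume that it is admissible. The vertex spaces are cosets of the vertex groups, and $G$ acts on $\X$ as above. It permutes the classes, acts by isometries $\C V_v\to\C(gV)_{gv}$, and commutes with the edge maps up to uniform error. There are finitely many orbits of pairs $(v,V)$ with $v\in T_V$. So we may take $\K$ to be the set of unbounded classes. Write $G_B$ for the pointwise stabilizer of a subtree $B$.

\begin{lemma}\label{l:cocompact}
Let $B\ni v$ be a finite subtree, and let $x\in\X_v$. There is $R$ such that $x[U\leftarrow z]$ lies within $R$ of $G_Bx$ for all $U\in\K(B)$ and $z\in\X_v$. Moreover, $\K(B)$ is a split ideal of $\K(v)$.
\end{lemma}

\begin{proof}
Here constants may depend on $B$ and $x$. Fix $x_e\in\X_e$ for each edge $e$ of $B$. By fullness and gates, we can carry the coordinates of $z$ on $\dn U$ to points $z_e\in\X_e$ and $z_w\in\X_w$ throughout $B$. For $w\in e$, the points
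\[\phi_w(x_e[U\leftarrow z_e])\qquad\text{and}\qquad(\phi_wx_e)[U\leftarrow z_w]\]
have close coordinates. On the image of $\s_e$ this holds because $\phi_w$ is a hieromorphism, and elsewhere by Lemma \ref{l:edge}. So the two points are close. Since $[U\leftarrow z_w]$ preserves boundedness, $x[U\leftarrow z]$ is at bounded distance from every $\X_w$ with $w\in B$. An intersection of bounded neighbourhoods of finitely many cosets lies near an orbit of the intersection of their stabilizers. This proves the first assertion.

If $W\in\K(v)\setminus\K(B)$, some edge of $B$ leaves $T_W$. Apply Lemma \ref{l:edge} there, and return to $v$ along $B$. This shows that $\K(B)$ is an ideal, which is split by Lemma \ref{l:split}(c).
\end{proof}

By Lemmas \ref{l:split}(a) and \ref{l:canonical}, $\T$ has finite height and $\A_0$ is adapted. Each $A\in\A_0$ is determined by $\K(A)$, which equals $\K(B)$ for some finite subtree $B$. So $\A_0$ has finitely many orbits, by Lemma \ref{l:split}(b).

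It remains to make the holonomy equivariant. Given the maps $c_v$, define $\pi_V$ as in Subsection \ref{ss:index}.

\begin{proposition}\label{p:equiv}
If $\T$ has bounded holonomy, the maps $c_v$ can be chosen so that, uniformly in $g\in G$ and $V\in\K$,
\begin{equation}\label{eq:equiv}
d_{gV}(gx,gy)\asymp d_V(x,y).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider $x,y$ lying over $T_V$. We show that \eqref{eq:equiv} is automatic except for certain quasi-lines, and then we correct those.

\smallskip\noindent{\bf Step 1: rigid domains.} Call $W$ \emph{primary} if it is maximal in some $\K(B)$ with $B$ finite. Given $v\in T_W$, we can enlarge $B$ inside $T_W$ to contain $v$. A finite-index subgroup of $G_B$ fixes $W$. So Lemma \ref{l:cocompact} gives $x\in\X_v$ such that
\begin{equation}\label{eq:primary}
x[V\leftarrow z]\text{ is close to }\Stab(v,W)x\qquad\text{for all }V\nest W,\ z\in\X_v.
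\end{equation}
This is uniform, since there are finitely many orbits of pairs $(v,W)$. In particular, $\Stab(v,W)$ acts coboundedly on $\C W_v$. So either this space is a quasi-line, or it has at least three boundary points \cite[Section 3]{CCMT}. In the latter case the centres of ideal triangles are coarsely dense, and we call $W$ \emph{rigid}.

Let $V\pnest W$, and fix a large $r$. By \eqref{eq:primary}, each $p\in\C V_v$ is close to the projection of an orbit point. Within bounded distance of that orbit point there is another whose $W$-coordinate $q$ is more than $r$ from $\rho^V_W$. Thus
\begin{equation}\label{eq:dense}
p\approx\rho^{W_v}_{V_v}(q).
\end{equation}
If $\C W$ were a quasi-line, (H4) would allow only two coarse values for the right-hand side, although $\C V$ is unbounded. So a primary domain is either rigid or a minimal quasi-line. We call all classes that are minimal in $\K$ and whose spaces are quasi-lines \emph{exceptional}.

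For $g\in G$, the maps $c_{gv}\circ g$ also satisfy (B1)--(B3), uniformly in $g$. Let $W$ be rigid and $u,v\in T_W$. Compare the two transports
\[c_v^{-1}c_u\qquad\text{and}\qquad(c_{gv}g)^{-1}(c_{gu}g)\]
from $\C W_u$ to $\C W_v$. Both are uniform quasi-isometries, and by (B1) they are at finite distance from each other. They induce the same boundary map, so they are uniformly close on centres of ideal triangles, and hence everywhere. By \eqref{eq:dense} and (B3), the corresponding transports for each $V\pnest W$ are uniformly close too. Therefore \eqref{eq:equiv} holds over $T_W$ for all $V\nest W$.

If $V$ is not exceptional and $u,v\in T_V$, the maximal element of $\K([u,v])$ above $V$ is rigid. This proves \eqref{eq:equiv} for such $V$.

\smallskip\noindent{\bf Step 2: affine coordinates on an exceptional class.} Fix an exceptional $V$, with $T_V$ not a single vertex, and let $H=\Stab(V)$. The \emph{blocks} are the edges of $T_V$ and the subtrees $T_W$, indexed by the primary $W$ with $V\pnest W$. A \emph{node} is a block or a vertex of $T_V$. For a node $z$, let $\X_z$ be the union of the vertex spaces over it. By (B1) and Step 1, \eqref{eq:equiv} holds uniformly on each $\X_z$.

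Let $\ell_z$ be the graph on $\X_z$ in which $x,y$ are adjacent if $d_V(hx,hy)\le C_0$ for some $h\in H$, where $C_0$ is large. Then $\pi_V\colon\ell_z\to\C V$ is a uniform quasi-isometry, and $H$ acts by isometries $\ell_z\to\ell_{hz}$. A geodesic quasi-line contains a coarsely dense $(1,C)$-quasigeodesic line. So there are uniform $(1,C)$-quasi-isometries $\beta_z\colon\ell_z\to\R$, unique up to isometries of $\R$ and uniform error. Write $\pi_V\approx f_z\beta_z$, where the $f_z\colon\R\to\C V$ are uniform quasi-isometries.

There are finitely many $H$-orbits of incidences $v\in B$ between a vertex and a block, and the stabilizer of each acts coboundedly on $\ell_v$. Indeed, as $V$ is minimal, (H6) shows that $V$ is $R$-active at every $x[V\leftarrow z]$, with $R$ uniform. By \eqref{eq:primary}, or Lemma \ref{l:cocompact} for an edge, these points are close to an orbit of $\Stab_G(v,B)$. Both assertions now follow from (L) and the finiteness of the set of active domains at a point.

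The transition map $\theta\colon\R\to\R$ from $\beta_v$ to $\beta_B$ thus coarsely intertwines two cobounded actions by coarse translations, after passing to index at most two. Hence $\theta(s+t)-\theta(s)-\theta(t)$ is bounded, and $\theta$ is at bounded distance from an affine map. So
\[\beta_B\approx a\beta_v+b\ \text{ on }\X_v,\qquad f_v(t)\approx f_B(at+b),\]
with uniform errors, as there are finitely many orbits. Since the $f_z$ are uniform quasi-isometries, products of the slopes $a^{\pm1}$ along paths of incidences are bounded in absolute value above and below, and equal $1$ along loops. Rescaling the $\beta_z$ by these products, we may assume that all slopes are $1$.

Now $\beta_{hz}\circ h\approx\chi(h)\beta_z+\mathrm{const}$, where $\chi(h)$ does not depend on $z$. The map $\chi$ is a bounded homomorphism to $\R^\times$, so $\chi(h)=\pm1$.

\smallskip\noindent{\bf Step 3: an invariant coordinate.} A \emph{chain} is a sequence $x_0,\dots,x_n$ together with blocks $B_i$ such that $x_{i-1},x_i\in\X_{B_i}$. Put $\tau_i=\beta_{B_i}(x_i)-\beta_{B_i}(x_{i-1})$, and for $x_i\in\X_{v_i}$ put $F_i(t)=f_{v_i}(\beta_{v_i}(x_i)+t)$. Then $F_i(t)\approx F_{i-1}(t+\tau_i)$. For a closed chain $F_n=F_0$, and so $|\sum_i\tau_i|\le C_1n$ with $C_1$ uniform.

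Give a step from $x$ to $y$ in a block $B$ the weight
\[C_2+\sup_{h\in H}\chi(h)\bigl(\beta_{hB}(hy)-\beta_{hB}(hx)\bigr).\]
This is $C_2+\beta_B(y)-\beta_B(x)$ up to uniform error. For large $C_2$, closed chains have non-negative weight. So the infimum $\Phi(x,y)$ of the weights of chains from $x$ to $y$ is finite, and
\[\Phi(x,y)\approx\beta_B(y)-\beta_B(x)\qquad\text{for }x,y\in\X_B.\]
Moreover, $\Phi(hx,hy)$ equals $\Phi(x,y)$ if $\chi(h)=1$, and $\Phi(y,x)$ otherwise.

Suppose $y$ lies over a vertex $m$ of the geodesic between the vertices under $x$ and $z$. Every chain from $x$ to $z$ has a step in a block containing $m$, and we can insert $y$ there at uniformly bounded cost. Together with the triangle inequality, this gives $\Phi(x,z)\approx\Phi(x,y)+\Phi(y,z)$. Put
\[\Psi(x,y)=\tfrac12\bigl(\Phi(x,y)-\Phi(y,x)\bigr).\]
Using antisymmetry and a point over the centre of a tripod, we get $\Psi(x,z)\approx\Psi(x,y)+\Psi(y,z)$ for all $x,y,z$ over $T_V$. Also $\Psi(hx,hy)=\chi(h)\Psi(x,y)$.

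Replace $\C V$ by $\R$ and $\pi_V$ by $\Psi(x_0,\cdot)$, for a basepoint $x_0$. Do this for one exceptional class in each orbit, and translate. Now \eqref{eq:equiv} holds.

On each block, the new projection differs from the old by a uniform quasi-isometry. So (B1)--(B3) persist, provided that each instance with values in $\C V$ concerns two vertices $u,v$ in one block. For (B1) this is clear. For (B2) and (B3), the split ideal $\K([u,v])$ contains a domain transverse to $V$ or properly above it. So $V$ is not maximal in this ideal, and $u,v\in T_W$ for a primary $W$ with $V\pnest W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Construct the hierarchy $\K\sqcup\A_0$ of Section \ref{s:comb} from the maps of Proposition \ref{p:equiv}. Replace each $\C V$, for $V\in\K$, by the graph on $\X$ in which $x,y$ are adjacent if $d_{gV}(gx,gy)\le C$ for some $g\in G$, with $C$ large. By \eqref{eq:equiv}, this changes $\C V$ by a uniform quasi-isometry. All projections are now equivariant, and the points $\rho$ are coarsely equivariant by their definition. There are finitely many orbits of domains. Deleting the bounded ones leaves a $G$-hierarchy in which the vertex spaces are hierarchically quasiconvex. Apply Proposition \ref{p:hhg}.
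\end{proof}

\section{Counterexamples}\label{s:examples}

\subsection{Orthogonality from asymptotic cones}
Let $\X$ be a median graph of dimension at most $2$, with an arbitrary HHS structure. The structure has a coarse median, given coordinatewise by centres of triangles \cite[Theorem 7.3]{BHS2}. This induces a lipschitz median operator $\mu$ on each asymptotic cone $\X_\omega$ \cite{Bo1}. A \emph{wall} of a median algebra is a partition into two non-empty convex sets. Two walls \emph{cross} if all four intersections of their sides are non-empty.

\begin{lemma}\label{l:cone}
\begin{enumerate}
\item[(a)] There is $K$ such that no three domains of diameter greater than $K$ are pairwise orthogonal.
\item[(b)] Let $M$ be a finite subalgebra of $(\X_\omega,\mu)$, and let $C>0$. There are a map $\lambda\colon M\to\X$ and a domain $U_h$ for each wall $h$ of $M$, such that $d_{U_h}(\lambda p,\lambda q)>C$ when $h$ separates $p,q$, and $U_h\perp U_k$ when $h,k$ cross.
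\item[(c)] On an isometrically embedded product of two complete $\R$-trees in $\X_\omega$, each having valence at least $3$ at every point, $\mu$ is the product median.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise product regions give uniformly quasi-isometrically embedded $3$-cubes of arbitrary size, and so some cone contains a topological $3$-cube. But the graph median on $\X$ has rank at most $2$, so locally compact subsets of its cones have dimension at most $2$ \cite[Theorems 2.2 and 2.3]{Bo1}.

(b) Apply the coarse median axiom to representatives of the points of $M$. We obtain a finite median algebra $\Pi$ and uniform quasi-morphisms $\lambda_n\colon\Pi\to\X$, whose limit is a homomorphism with image containing $M$. Replace $\Pi$ by the preimage of $M$. Walls of $M$ pull back to walls of $\Pi$, and crossing is preserved.

For each $h$, choose an edge of $\Pi$ dual to it. The distance between the $\lambda_n$-images of its endpoints tends to infinity. For a suitable $n$, (H6) gives a domain $U_h$ in which this distance is as large as we wish. Since $\pi_{U_h}\lambda_n$ is a uniform quasi-morphism, the same lower bound holds, up to uniform error, for any pair separated by $h$. Let $\lambda$ be $\lambda_n$ composed with a section $M\to\Pi$.

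If $h,k$ cross, then $\Pi$ contains a square dual to them. Its $k$-sides are long in $\C U_k$, so by hyperbolicity its $h$-sides are uniformly short there. In particular $U_h\neq U_k$. If $U_h\to U_k$, then (F1) puts $\rho^{U_h}_{U_k}$ close to both $h$-sides, which are far apart. By symmetry, $U_h\perp U_k$.

(c) By (a) and (b), $\mu$ has rank at most $2$. So $\X_\omega$ has a bilipschitz equivalent, complete median metric inducing $\mu$, by a result of Zeidler; see \cite[Proposition 2.1]{FS}. By Bowditch \cite[Proposition 4.8]{Bo2}, a continuous injection with closed image from such a product of trees into a complete connected median space of rank $2$ is a median homomorphism. (Fioravanti and Sisto \cite{FS} use this result in the same way.)
\end{proof}

Let $(Y,o)$ be the pointed $3$-regular tree. For a triangle-free graph $\Gamma$, let $Z_\Gamma$ be the set of tuples $(y_a)_{a\in\Gamma}$ of vertices of $Y$ such that $\{a\mid y_a\ne o\}$ is empty, a vertex or an edge. With the $\ell^1$ metric, it is a median graph of dimension at most $2$. Write $Y_a$ for the factor indexed by $a$.

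The space $Z_\Gamma$ has a hierarchy with constants independent of $\Gamma$. The domains are the vertices $a$, with $\C a=Y_a$. There is no nesting, orthogonality is adjacency, and all points $\rho$ equal $o$. Axiom (H7) is vacuous, since two points differ in at most four coordinates.

\subsection{Proof of Theorem \ref{D}(b)}
Let $\Gamma_n$ have vertices $a_i,b_i,c_i$ for $1\le i\le n$, with edges $a_ib_j$ for $i<j$, and $c_ia_i$ and $c_ib_i$ for all $i$. It is triangle-free. Form $\X$ by attaching the basepoint of $Z_{\Gamma_n}$ to the point $n$ of a ray, for each $n$. This is the $1$-skeleton of a locally finite $\mathrm{CAT}(0)$ square complex. The hierarchies above, together with the ray as a further domain, form a hierarchy on $\X$ in which domains from different pieces are transverse. So $\X$ is an HHS by Lemma \ref{l:complete}.

Consider any HHS structure on $\X$. Fix $n$, and take a cone based at the basepoint $o$ of $Z_{\Gamma_n}$. Choose a point $y_a\ne o$ in the cone of each $Y_a$. For adjacent $a,b$, the points $o,y_a,(y_a,y_b),y_b$ form a square for $\mu$, by Lemma \ref{l:cone}(c). In the finite subalgebra generated by all these points, choose a wall separating $o$ from $y_a$ for each $a$. Walls of adjacent vertices cross.

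Lemma \ref{l:cone}(b) gives domains $A_i,B_i,C_i$ of diameter greater than $K$, with $A_i\perp B_j$ for $i<j$ and $C_i\perp A_i,B_i$. By Lemma \ref{l:cone}(a), $A_i$ is not orthogonal to $B_i$.

If the structure had clean containers and the intersection property, then $\{A_1,\dots,A_{j-1}\}^\perp$ would equal $\dn Q_j$ for some domain $Q_j$, for each $j\le n$. Since $B_j\nest Q_j$ and $B_j\not\nest Q_{j+1}$, these domains form a chain of length $n$. As $n$ is arbitrary, this contradicts finite complexity.\qed

\subsection{Proof of Theorem \ref{C}}
Let $T$ be the $3$-regular tree, and let $(v_i)_{i\in\Z}$ be a line in it. Let $H_{i^\pm}$ be the subtree spanned by $v_i$ and the component of $T\setminus\{v_i\}$ containing $v_{i\pm1}$. Let $\Gamma$ be the disjoint union of the edges $\{i^-,i^+\}$. For a vertex or edge $z$ of $T$, put
\[\X_z=\{y\in Z_\Gamma\mid y_a=o\text{ unless }z\subseteq H_a\}.\]
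The edge maps are the inclusions.

The index set $\s_z$ consists of the $a$ with $z\subseteq H_a$, together with a greatest domain $S_z$. At a vertex $v$ we also include $S_e$ for each $e\ni v$, nested in $S_v$ and with $\dn S_e=\s_e$. The added domains have one-point spaces, and all their relative projections are basepoints. The only orthogonal pair is $i^-\perp i^+$, at $v_i$, and each of the two is a clean container for the other. So these are uniform HHSs with clean containers. The tree is admissible, all comparison maps are identities, and the holonomy is bounded.

The total space $\X$ is the connected median subalgebra $\{(v,y)\mid y\in\X_v\}$ of $T\times Z_\Gamma$. It has dimension $2$, since $H_{i^-}$ and $H_{i^+}$ share no edge. It contains the products $H_a\times Y_a$ and $\{v_i\}\times Y_{i^-}\times Y_{i^+}$.

Suppose that $\X$ has an HHS structure. Take the cone based at $(v_0,o)$ with scaling factors $1/n$, and fix a big $N$. For $0\le j\le N$, let $t_j$ be the limit of $(v_{jn},o)$. Choose a point $y_j^\pm$, other than the basepoint, in the limit of $Y_{(jn)^\pm}$. Lemma \ref{l:cone}(c) applies to the limits of the products above. Let $M$ be generated by the points $t_j$, the points $(t_j,y_j^-,y_j^+)$, the points $(t_i,y_j^-)$ for $i\le j$, and the points $(t_i,y_j^+)$ for $i\ge j$.

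Choose walls $h_i$ of $M$ separating $t_{i-1}$ from $t_i$, and walls $k_j^\pm$ separating $t_j$ from $(t_j,y_j^\pm)$. Each $h_i$ separates $t_0$ from $t_N$. The wall $k_j^-$ crosses $k_j^+$. The wall $h_i$ crosses $k_j^-$ if $i\le j$, and crosses $k_j^+$ if $i>j$.

Lemma \ref{l:cone}(b) gives domains $A_1,\dots,A_N$, all relevant for one pair of points, and domains $U_j^\pm$. They all have diameter greater than $K$, and
\[U_j^-\perp U_j^+,\qquad A_i\perp U_j^-\ \ (i\le j),\qquad A_i\perp U_j^+\ \ (i>j).\]
The $A_i$ are distinct, since $A_i=A_l$ with $i<l$ would contradict Lemma \ref{l:cone}(a). By Lemma \ref{l:pass}(b), there are $i<j<l<m$ and a domain $W$ properly above $A_i,A_j,A_l,A_m$, in which their points $\rho$ are pairwise more than $K+4E$ apart. By (F3), the first two give $W\perp U_j^-$, and the last two give $W\perp U_j^+$. This contradicts Lemma \ref{l:cone}(a).\qed

\end{document}
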